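\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\K}{\mathbb K}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Bifurcation from tubes and stable hypersurfaces\\ in projective spaces
\footnotetext{2020 {\it Mathematics Subject Classification}. 53C42, 49Q10, 58E07.
{\it Key words and phrases.} Bifurcation, constant mean curvature, stability, isoperimetric problem, projective space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\begin{minipage}{13cm}\small
{\bf Abstract}\quad
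The isoperimetric regions of the real, complex and quaternionic projective spaces are conjectured to be tubes about projective subspaces. We do not settle this conjecture, but we prove its local form in every dimension and a global case. In Part A we show that all hypersurfaces of constant mean curvature which branch off a tube at the end of its stability range are unstable. Hence every stable hypersurface near a tube is a tube. In real projective space we also find branches on which every balanced test field of Viana has positive second variation. So those fields cannot by themselves classify the stable hypersurfaces. In Part B we characterize tubes among the stable hypersurfaces of $\C P^n$ and $\HH P^n$ by their second moments. In particular, a stable hypersurface of constant scalar curvature is a tube.
\end{minipage}\end{center}

\tableofcontents

\section*{Introduction}

A conjecture of Burago and Zalgaller \cite{BZ}, Berger \cite{Be} and Ros \cite{Ro} predicts that the isoperimetric regions in $\K P^n$, $\K\in\{\R,\C,\HH\}$, are tubular neighborhoods of projective subspaces. The boundary of such a region has constant mean curvature and is stable under volume-preserving variations. One therefore tries to prove that every stable hypersurface is a tube.

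Barbosa, do Carmo and Eschenburg \cite{BCE} determined the stable geodesic spheres. Ritor\'e and Ros \cite{RR} solved the problem in $\R P^3$. In $\R P^n$, do Carmo, Ritor\'e and Ros \cite{CRR} classified the two-sided minimal hypersurfaces of index one. Al\'ias, Brasil and Perdomo \cite{ABP} classified the stable hypersurfaces whose second fundamental form has constant length. Viana \cite{Vi} states the full classification in $\R P^n$; we return to his argument in Remark~\ref{rem:viana}. The noncompact duals are treated in a recent preprint of Kalaj \cite{Ka}.

\emph{The conjecture itself is not proved here, for any $\K$.} We obtain three partial results.

\textsf{Local classification (Part A)}: Each family of tubes is stable on an interval of radii, and new hypersurfaces of constant mean curvature branch off where stability is lost. Bifurcation of this kind is known from \cite{AP,BP}. What matters for the conjecture is whether the new hypersurfaces are stable. No general principle forbids this: in $S^1\times\R^n$ with $n$ large, unduloids can even be isoperimetric \cite{PR}. We compute the coefficients of the reduced area functional and show that stability never passes to a new branch in $\K P^n$.

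\textsf{A limit of the known test fields (Part A)}: Some of the new hypersurfaces in $\R P^n$ satisfy strictly all the stability inequalities given by the vector fields of \cite{Vi}. A classification needs further test functions.

\textsf{A global criterion (Part B)}: For $\K=\C$ and $\HH$ we prove a trace identity for the matrix form of these fields. It extends the theorem of \cite{ABP} to $\C P^n$ and $\HH P^n$, for all $n$.

\textsf{Structure of the paper}: Section~\ref{s:main} states the results of Part A, and Sections~\ref{s:local} and \ref{s:fields} prove them. Sections~\ref{s:mainB} and \ref{s:global} form Part B, which is independent of Part A.

\medskip
\noindent\textbf{Basic assumptions and conventions.}
Let $n\ge2$ and $d=\dim_\R\K$. Scalars act on $\K^{n+1}$ from the right. We write $u^*$ for the conjugate transpose, $\mathrm{Re}\,u^*u'$ for the Euclidean product, $\tr$ for the real part of the trace, and $U(k)$ for the unitary group of $\K^k$. The space $\K P^n$ is the Riemannian quotient of the unit sphere of $\K^{n+1}$ by the group $S^{d-1}$ of unit scalars.

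A \textsf{hypersurface} $\Sigma$ is closed, connected, two-sided and immersed. If its mean curvature is constant (CMC), we call it \textsf{stable} when
\[
Q(f):=\int_\Sigma|\nabla f|^2-\big(\mathrm{Ric}(\nu,\nu)+|A|^2\big)f^2\ge0
\quad\text{whenever}\quad\int_\Sigma f=0 .
\]
For vector or matrix valued $f$, $Q(f)$ is the sum over the real components.

Let $\hat\Sigma$ be the lift of $\Sigma$ to the sphere, of dimension $m=d(n+1)-2$. It has position vector $x$, unit normal $\nu$ and shape operator $\hat A=d\nu$. Put $H=\tr\hat A$ and $S=|\hat A|^2=|A|^2+2(d-1)$. Functions on $\Sigma$ are identified with $S^{d-1}$-invariant functions on $\hat\Sigma$. All fibers have the same volume, so
\[
Q(f)=-\int_\Sigma f\,Lf,\qquad L=\Delta_{\hat\Sigma}+S+m .
\]

\renewcommand{\thepart}{\Alph{part}}
\part{Bifurcations from tubes}

\section{Statement of main results}\label{s:main}

Split $\K^{n+1}=\K^k\oplus\K^l$ with $k,l\ge1$, and put $a=dk-1$, $b=dl-1$. For $0<r<\pi/2$ the \textsf{tube} $T^{k,l}_r$ is the image in $\K P^n$ of
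\[
\{(p\cos r,\;q\sin r)\mid p\in S^a,\ q\in S^b\}.
\]
Hypersurfaces congruent to it are also called tubes. We call $T^{k,l}_r$ \textsf{critical} if
\begin{equation}\label{e:crit}
k\ge2\qquad\text{and}\qquad\tan^2r=\frac b{a+2}.
\end{equation}
Since $T^{k,l}_r$ is congruent to $T^{l,k}_{\pi/2-r}$, this describes every radius at which a family of tubes loses stability (Lemma~\ref{l:spec}).

\begin{theorem}[\textsf{Local classification}]\label{t:local}
Let $\K\in\{\R,\C,\HH\}$. Every tube in $\K P^n$ has a $C^{2,\alpha}$-neighborhood in which all stable CMC hypersurfaces are tubes.
\end{theorem}

\begin{theorem}[\textsf{Unstable branches}]\label{t:branch}
Let $T^{k,l}_{r_*}$ be critical. There is a smooth curve $\Sigma_\varepsilon$ of embedded CMC hypersurfaces, invariant under $U(1)\times U(k-1)\times U(l)$, with $\Sigma_0=T^{k,l}_{r_*}$. For small $\varepsilon\ne0$, $\Sigma_\varepsilon$ is unstable and is not a tube. If $k=2$, it is the graph
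\[
r=r_*+\varepsilon(|p_1|^2-|p_2|^2)+O(\varepsilon^2).
\]
\end{theorem}

\begin{corollary}\label{c:open}
The set of volumes for which every isoperimetric region of $\K P^n$ is bounded by a tube is open.
\end{corollary}

For $\K=\R$ and $u,u'\in\R^{n+1}$, Viana \cite{Vi} uses the fields
\[
\Phi_{u,u'}=-(x\cdot u)\,x+(\nu\cdot u)\,\nu+(x\cdot u')\,\nu ,
\]
which are modeled on those of \cite{CRR}. Such a field is \textsf{balanced} if its integral vanishes.

\begin{theorem}[\textsf{Insufficiency of the quadratic fields}]\label{t:fields}
Let $\K=\R$, $n\ge3$ and $k=2$. For small $\varepsilon\neq0$, every balanced field $\Phi_{u,u'}$ on $\Sigma_\varepsilon$ with $(u,u')\ne(0,0)$ satisfies $Q(\Phi_{u,u'})>0$.
\end{theorem}

\begin{remark}\label{rem:viana}
We refer to the arXiv version of \cite{Vi}; we have not compared it with the printed one. For $H\neq0$, the proof there applies a min-max argument to
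\[
(\varphi,u,\beta)\longmapsto Q(\Phi_{u,\beta\varphi u}),\qquad \varphi\in SO(n+1),\ |u|=1,\ \beta\in\R,
\]
in order to obtain a balanced field with $Q\le0$. Up to that point stability is used only to show that the matrix $\int\nu x^T$ is symmetric and invertible.

On $\Sigma_\varepsilon$ this matrix is symmetric and invertible, and $H\ne0$. Yet by Theorem~\ref{t:fields} no such field exists. The step that fails is the claim that critical points with $\beta=0$ give balanced fields. There the derivative in $\varphi$ vanishes identically, and the derivative in $\beta$ supplies only one scalar equation.

Since $\Sigma_\varepsilon$ is unstable, the \emph{statement} of \cite{Vi} is not contradicted. We do not use that statement below.
\end{remark}

\section{Proofs of Theorems~\ref{t:local}, \ref{t:branch} and Corollary~\ref{c:open}}\label{s:local}

\subsection{Reduction to a function of a Hermitian matrix}

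Fix a tube $T=T^{k,l}_{r_*}$. Let $M=(S^a\times S^b)/S^{d-1}$, and let $\langle\cdot\rangle$ denote the mean over $M$. Put
\[
\rho(r)=\frac{\cos^ar\,\sin^br}{\cos^ar_*\sin^br_*},\qquad v=\int_{r_*}^r\rho .
\]
A hypersurface near $T$ is a graph $v=\lambda+w$ with $\lambda\in\R$, $w:M\to\R$ and $\langle w\rangle=0$. Its enclosed volume depends only on $\lambda$. Its area is a constant multiple of
\begin{equation}\label{e:area}
\mathcal P(\lambda,w)=\Big\langle\Big(\rho^2+\frac{|\nabla_pw|^2}{\cos^2r}+\frac{|\nabla_qw|^2}{\sin^2r}\Big)^{1/2}\Big\rangle ,
\end{equation}
where $r$ is evaluated at $v=\lambda+w$. Thus the graph is CMC exactly when $w$ is critical for $\mathcal P(\lambda,\cdot)$ on the functions of mean zero. It is stable exactly when the Hessian on that space is nonnegative.

A function on $M$ has \textsf{type} $(i,j)$ if it is a spherical harmonic of degree $i$ in $p$ and of degree $j$ in $q$. Invariance under $-1$ forces $i+j$ to be even. On type $(i,j)$ the Hessian at $w=0$ is $\rho^{-1}\ell_{ij}\langle w^2\rangle$, where
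\[
\ell_{ij}(r)=\frac{(i-1)(i+a)}{\cos^2r}+\frac{(j-1)(j+b)}{\sin^2r}.
\]
Invariant bilinear forms in $(p,q)$ are of the form $\mathrm{Re}\,p^*Cq$, and invariant quadratic forms in $p$ are Hermitian. This gives the following description.

\begin{lemma}\label{l:spec}
\begin{enumerate}
\item[\rm(i)] If $i,j\ge1$, then $\ell_{ij}\ge0$, with equality only for $(1,1)$. The space $\mathcal K=\{\mathrm{Re}\,p^*Cq\}$ of type $(1,1)$ consists of the normal components of the Killing fields along $T$.
\item[\rm(ii)] Types $(i,0)$ with $i\ge2$ occur only if $k\ge2$, and $\ell_{i0}$ increases with $i$. The functions of type $(2,0)$ are $Y_E=p^*Ep$, with $E$ a traceless Hermitian $k\times k$ matrix. The symmetric statements hold for types $(0,j)$.
\item[\rm(iii)] $\ell_{20}=(a+2)/\cos^2r-b/\sin^2r$ has positive derivative in $r$, and $\ell_{20}+\ell_{02}>0$.
\end{enumerate}
\end{lemma}

Suppose $T$ is unstable. Then all nearby CMC hypersurfaces are unstable, and Theorem~\ref{t:local} holds trivially.

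Otherwise we may exchange the two factors if necessary, so that the kernel of the Hessian is $\mathcal K\oplus\mathcal Y$. Here $\mathcal Y=\{Y_E\}$ if $T$ is critical, and $\mathcal Y=0$ if not.

By elliptic regularity, CMC graphs converging to $T$ in $C^{2,\alpha}$ converge smoothly. By Lemma~\ref{l:spec}(i) and the implicit function theorem on the isometry group, a small isometry moves such a graph to one with $w\perp\mathcal K$.

Write $w=Y_E+z$ with $z$ orthogonal to $\R\oplus\mathcal K\oplus\mathcal Y$. The component of the Euler--Lagrange equation orthogonal to that space has an invertible elliptic linearization in $z$. It therefore has a unique small solution $z=z(\lambda,E)$. This solution is smooth and $U(k)\times U(l)$-equivariant. Since the linearization preserves types, $z=O(|E|^2)$.

If $\mathcal Y=0$, then $z=0$ and the graph is a tube. This proves Theorem~\ref{t:local} for non-critical tubes.

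From now on $T$ is critical. The group $U(l)$ fixes $Y_E$, so $z$ depends only on $p$. The gradient of $\mathcal P$ at $Y_E+z$ is then $U(l)$-invariant, and so its $\mathcal K$-component vanishes. Hence the CMC graphs with $w\perp\mathcal K$ correspond to the critical points in $E$ of
\[
F(\lambda,E)=\mathcal P\big(\lambda,Y_E+z(\lambda,E)\big).
\]
At such a point $D^2_EF$ is the restriction of the Hessian of $\mathcal P$ to a subspace. In particular it is nonnegative if the graph is stable. Theorem~\ref{t:local} is thus reduced to the next statement.

\begin{proposition}\label{p:neg}
At every critical point of $F(\lambda,\cdot)$ with $E\neq0$ and $(\lambda,E)$ small, $D^2_EF$ has a negative eigenvalue.
\end{proposition}

\subsection{The coefficients of the reduced function}

For $w=w(p)$ the integrand in \eqref{e:area} is
\begin{equation}\label{e:exp}
g_0(v)+\tfrac12g_1(v)|\nabla w|^2-\tfrac18g_2(v)|\nabla w|^4+O(|\nabla w|^6),
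\end{equation}
with $g_0=\rho$, $g_1=(\rho\cos^2r)^{-1}$ and $g_2=(\rho^3\cos^4r)^{-1}$. Dots denote derivatives in $v$. Put
\[
\tau=\tan r_*,\qquad\sigma=1+\tau^2,\qquad R=a+2 .
\]

\begin{lemma}\label{l:coef}
At $v=0$ we have $g_2=\sigma^2$, $\dot g_1=0$, $\ddot g_1=2R\sigma^2$, and
\[
\dddot g_0=\frac{2R\sigma^2}{\tau},\qquad
\ddddot g_0=-2R\sigma^2\Big(2R+1+\frac3{\tau^2}\Big).
\]
\end{lemma}

\begin{proof}
Primes denote derivatives in $r$. Let $h=\rho'/\rho=b\cot r-a\tan r$. Condition \eqref{e:crit} reads $b/\sin^2r_*=R\sigma$. So at $r_*$,
\begin{gather*}
h=2\tau,\qquad h'=-2(R-1)\sigma,\qquad h''=2\sigma\big(R/\tau-(R-2)\tau\big),\\
h'''=-2\sigma\big(R(1+3/\tau^2)+(R-2)(1+3\tau^2)\big).
\end{gather*}
Since $d/dv=\rho^{-1}d/dr$ and $\rho(r_*)=1$, at $v=0$ we have
\[
\dddot g_0=h''-hh',\qquad\ddddot g_0=h'''-h'^2-3hh''+2h^2h'.
\]
Substitution gives the last two formulas.

Next, $(\log g_1)'=R\tan r-b\cot r$. This vanishes at $r_*$, where its derivative is $2R\sigma$. Since $g_1(0)=\sigma$, the formulas for $g_1$ follow.
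\end{proof}

The variables $|p_i|^2$ have the Dirichlet distribution with parameters $d/2$. Diagonalizing the traceless matrix $E$, we get with $N=dk/2$
\[
\langle Y_E^2\rangle=\frac{d\,\tr E^2}{2N(N+1)},\qquad
\langle Y_E^3\rangle=\frac{d\,\tr E^3}{N(N+1)(N+2)} .
\]
With $|E|^2=\tr E^2$ it follows that
\begin{equation}\label{e:F}
F(\lambda,E)=F(\lambda,0)+\tfrac12\mu(\lambda)|E|^2+C_\lambda(E)+O(|E|^4).
\end{equation}
Here $C_\lambda$ is a cubic form, and $\mu(\lambda)$ is a positive multiple of $\ell_{20}/\rho$. Thus $\mu(0)=0$ and $\mu'(0)>0$.

The correction $z$ does not enter the cubic term, because the Hessian pairs $z$ and $Y_E$ trivially. As $\dot g_1(0)=0$,
\begin{equation}\label{e:cubic}
C_0(E)=\tfrac16\dddot g_0\langle Y_E^3\rangle=c_3\tr E^3,\qquad c_3>0 .
\end{equation}

\subsection{Completing the proofs}

\begin{proof}[\bf Proof of Proposition~\ref{p:neg}]
{\bf Step 1} ({\it The case $k\ge3$}).
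Suppose that $(\lambda_j,E_j)\to(0,0)$ are critical points with $E_j\ne0$ and $D^2_EF\ge0$. Put $\delta_j=|E_j|$ and $\mu_j=\mu(\lambda_j)$. We may assume that $E_j/\delta_j\to e$. By \eqref{e:F},
\begin{equation}\label{e:hess}
D^2_EF(\lambda_j,E_j)=\mu_j\,\mathrm{Id}+\delta_jD^2C_0(e)+o(\delta_j).
\end{equation}

The Laplacian of $C_0$ is a $U(k)$-invariant linear function on the traceless Hermitian matrices, so it is zero. Taking the trace of \eqref{e:hess} therefore gives $\mu_j\ge-o(\delta_j)$.

The vanishing of the radial derivative gives $\mu_j+3\delta_jC_0(e)=o(\delta_j)$. The radial second derivative is then
\[
\mu_j+6\delta_jC_0(e)+o(\delta_j)=-\mu_j+o(\delta_j).
\]
It is nonnegative, so $\mu_j=o(\delta_j)$.

By \eqref{e:hess}, $D^2C_0(e)$ is nonnegative. Being traceless, it is zero. Diagonalize $e$, with eigenvalues $e_1,\dots,e_k$. On the matrix with ones in the places $(i,i')$ and $(i',i)$, $i\ne i'$, the form $D^2C_0(e)$ takes the value $6c_3(e_i+e_{i'})$. Since $k\ge3$, all $e_i$ vanish. This contradicts $|e|=1$.

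\smallskip
{\bf Step 2} ({\it The case $k=2$}).
Every traceless Hermitian $2\times2$ matrix is conjugate to $\varepsilon\,\mathrm{diag}(1,-1)$, and also to its negative. So
\[
f(\lambda,\varepsilon):=F(\lambda,\varepsilon\,\mathrm{diag}(1,-1))=F(\lambda,0)+\mu(\lambda)\varepsilon^2+c_4(\lambda)\varepsilon^4+O(\varepsilon^6).
\]
At a critical point with $\varepsilon\neq0$ we find $\partial_\varepsilon^2f=8c_4(\lambda)\varepsilon^2+O(\varepsilon^4)$. It suffices to prove that $c_4(0)<0$.

Here $R=2d+1$. The function $t=|p_1|^2-|p_2|^2$ satisfies $|\nabla t|^2=4(1-t^2)$. With $D=(d+1)(d+3)$,
\[
\langle t^4\rangle=\frac3D,\qquad\langle t^2(1-t^2)\rangle=\frac dD,\qquad\langle(1-t^2)^2\rangle=\frac{d(d+2)}D .
\]
The function $Z=t^2-\langle t^2\rangle$ has type $(4,0)$, and $\ell_{40}(r_*)=(4d+8)\sigma>0$.

Since $\dot g_1(0)=0$, the equation for $z$ at $\lambda=0$ gives
\[
z=-\varepsilon^2\frac{\dddot g_0}{2\ell_{40}}Z+O(\varepsilon^3).
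\]
Inserting $w=\varepsilon t+z$ in \eqref{e:exp}, we obtain
\[
c_4(0)=\frac1D\Big(\frac{\ddddot g_0}8+d\,\ddot g_1-2d(d+2)g_2\Big)-\frac{(\dddot g_0)^2\langle Z^2\rangle}{8\ell_{40}} .
\]
By Lemma~\ref{l:coef} the bracket equals
\[
\sigma^2\Big(-\frac{(2d+1)(4d+3)}4-\frac{3R}{4\tau^2}+2d(2d+1)-2d(d+2)\Big)
=-\frac{3\sigma^2}4\Big(6d+1+\frac R{\tau^2}\Big).
\]
Both terms of $c_4(0)$ are negative. This proves the proposition, and with it Theorem~\ref{t:local}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:branch}]
The traceless Hermitian matrices fixed by $U(1)\times U(k-1)$ form the line spanned by $E_0=\mathrm{diag}(k-1,-1,\dots,-1)$. By equivariance, $\nabla_EF$ is tangent to this line along it. The smooth function
\[
\varepsilon^{-1}\partial_\varepsilon F(\lambda,\varepsilon E_0)=\mu(\lambda)|E_0|^2+O(\varepsilon)
\]
has nonzero $\lambda$-derivative at the origin. Its zero set is a curve $\lambda=\lambda(\varepsilon)$, which defines $\Sigma_\varepsilon$. For $k=2$ the function is even in $\varepsilon$, so $\lambda(\varepsilon)=O(\varepsilon^2)$. This gives the stated expansion.

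For $\varepsilon\ne0$, $\Sigma_\varepsilon$ is unstable by Proposition~\ref{p:neg}. A tube near $T$ is a tube about a subspace near $\K^k$. If it is $U(l)$-invariant, that subspace is $\K^k$ itself, and then $w=0$. Hence $\Sigma_\varepsilon$ is not a tube.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{c:open}]
We use the following standard consequence of compactness and regularity for isoperimetric regions (see \cite[Part III]{Mag} and \cite{Mo}). If their volumes converge to a value in $(0,\mathrm{Vol}\,\K P^n)$, then a subsequence converges in $L^1$ to an isoperimetric region. If the limit has smooth boundary, the boundaries eventually are normal graphs over it and converge in $C^{2,\alpha}$.

These boundaries are stable, so Theorem~\ref{t:local} applies.
\end{proof}

\section{Proof of Theorem~\ref{t:fields}}\label{s:fields}

Here $l=n-1\ge2$ and $p=(\cos\theta,\sin\theta)$. The hypersurface $\Sigma_\varepsilon$ is the graph
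\[
r=r_*+\varepsilon\cos2\theta+O(\varepsilon^2),
\]
and its lift is invariant under all coordinate reflections. We pull all functions back to $M$, where they depend smoothly on $\varepsilon$. We write $Q_\varepsilon$ for the form $Q$ of $\Sigma_\varepsilon$.

\smallskip
{\bf Step 1} ({\it Reduction to coordinate directions}).
The matrices $\int(\nu\nu^T-xx^T)$ and $\int\nu x^T$ are diagonal, by the reflection symmetry. The second is invertible, because at $\varepsilon=0$ it is a nonzero multiple of $\mathrm{diag}(-\frac12I_2,\frac1lI_l)$. So $\Phi_{u,u'}$ is balanced exactly when $u'_i=-\beta_iu_i$ for all $i$, where
\[
\beta_i=\int(\nu_i^2-x_i^2)\Big/\int x_i\nu_i .
\]
On the balanced fields, $Q_\varepsilon$ is a quadratic form in $u$ which is invariant under the reflections. It is therefore diagonal, and we need only treat the coordinate vectors $u$.

The functions $K_{ij}=x_i\nu_j-x_j\nu_i$ come from Killing fields, so $LK_{ij}=0$. Adding them does not change $Q_\varepsilon$. Hence for the $i$-th coordinate vector the value of $Q_\varepsilon$ is $\sum_jQ_\varepsilon(\Psi_{ij})$, where
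\[
\Psi_{ij}=\nu_i\nu_j-x_ix_j-\tfrac12\beta_i(x_i\nu_j+\nu_ix_j).
\]
Each $\Psi_{ij}$ has mean zero.

\smallskip
{\bf Step 2} ({\it Indices in different blocks}).
The unit normal is
\[
\nu=(-p\sin r,\;q\cos r)-\frac{\partial_\theta r}{\cos r}\,(\partial_\theta p,\;0)+O(\varepsilon^2).
\]
By symmetry, $\nu_i=y_ix_i$ with smooth functions $y_i$. Up to $O(\varepsilon^2)$,
\begin{equation}\label{e:y}
\begin{gathered}
y_1=-\tau+\varepsilon\sigma(\cos2\theta-2),\qquad y_2=-\tau+\varepsilon\sigma(\cos2\theta+2),\\
y_j=\frac1\tau-\frac{\varepsilon\cos2\theta}{\sin^2r_*}\quad(j\ge3).
\end{gathered}
\end{equation}
In these terms,
\[
K_{ij}=(y_j-y_i)x_ix_j,\qquad
\Psi_{ij}=\big(y_iy_j-1-\tfrac12\beta_i(y_i+y_j)\big)x_ix_j .
\]
Suppose that exactly one of $i,j$ lies in $\{1,2\}$. Then $y_j-y_i$ has no zero, so $\Psi_{ij}=gK_{ij}$ with $g$ smooth. Since $LK_{ij}=0$,
\[
Q_\varepsilon(\Psi_{ij})=\int K_{ij}^2|\nabla g|^2\ge0 .
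\]

\smallskip
{\bf Step 3} ({\it Indices in the same block}).
At $\varepsilon=0$, $y_i=y_j=y$ is constant and $\beta_i=y-1/y$. So $\Psi_{ij}=\varepsilon\psi_{ij}+O(\varepsilon^2)$, where $\psi_{ij}$ has mean zero on $\Sigma_0$. Hence
\[
Q_\varepsilon(\Psi_{ij})=\varepsilon^2Q_0(\psi_{ij})+O(\varepsilon^3).
\]
By Lemma~\ref{l:spec}, $Q_0$ is nonnegative on functions of mean zero, and its kernel there is $\mathcal K\oplus\mathcal Y$.

By \eqref{e:y}, $\psi_{ii}=(c\cos2\theta+c')x_i^2$ with constants $c,c'$. Here $c\ne0$, since it is $y+1/y$ times the coefficient of $\varepsilon\cos2\theta$ in $y_i$.

If $i\le2$, then $\psi_{ii}$ has a nonzero component along $\cos4\theta$, of type $(4,0)$. If $i\ge3$, it has a nonzero component along $\cos2\theta\,(q_{i-2}^2-1/l)$, of type $(2,2)$. In both cases $Q_0(\psi_{ii})>0$.

Together with Step 2, this gives
\[
\sum_jQ_\varepsilon(\Psi_{ij})\ge\varepsilon^2Q_0(\psi_{ii})-O(|\varepsilon|^3)>0 .
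\]
\hfill$\Box$

\part{A global criterion in $\C P^n$ and $\HH P^n$}

In this part $\K=\C$ or $\HH$, and we assume no closeness to a tube. The test functions are the matrix form of the fields of \cite{CRR,ABP,Vi}. Over $\R$ their total second variation is zero. Over $\C$ and $\HH$ the fibers of the Hopf map contribute a negative square.

\section{Tubes and second moments}\label{s:mainB}

To a hypersurface $\Sigma$ we attach the traceless Hermitian matrices
\[
\mathbf B=\frac12\int_\Sigma(x\nu^*+\nu x^*),\qquad\mathbf D=\int_\Sigma(\nu\nu^*-xx^*).
\]
On $T^{k,l}_r$ one has $\mathbf D=2\cot(2r)\,\mathbf B$.

\begin{theorem}[\textsf{Moment criterion}]\label{t:moment}
Let $\Sigma$ be a stable CMC hypersurface in $\C P^n$ or $\HH P^n$. Then $\mathbf B\ne0$. If $\mathbf D$ is a real multiple of $\mathbf B$, then $\Sigma$ is a tube.
\end{theorem}

\begin{corollary}\label{c:const}
A stable CMC hypersurface in $\C P^n$ or $\HH P^n$ is a tube in each of the following cases.
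\begin{enumerate}
\item[\rm(i)] $|A|$ is constant; equivalently, the scalar curvature is constant.
\item[\rm(ii)] $\Sigma$ and its normal are invariant under a subgroup of $U(n+1)$ for which $\K^{n+1}$ is the sum of two inequivalent irreducible modules.
\end{enumerate}
\end{corollary}

\section{Proofs of Theorem~\ref{t:moment} and Corollary~\ref{c:const}}\label{s:global}

Let $i_1,\dots,i_{d-1}$ be the imaginary units of $\K$. The vectors $\eta_\alpha=xi_\alpha$ and $\xi_\alpha=\nu i_\alpha$ are orthonormal and tangent to $\hat\Sigma$. Equivariance of $\nu$ gives $\hat A\eta_\alpha=\xi_\alpha$. Since $H$ is constant,
\begin{equation}\label{e:lap}
\Delta x=-mx-H\nu,\qquad\Delta\nu=-S\nu-Hx .
\end{equation}
For $t\in\R$ put
\[
V=x\nu^*+\nu x^*,\qquad\Phi=\nu\nu^*-xx^*-\tfrac t2V,\qquad P=\hat A^2-t\hat A-\mathrm{Id}.
\]
The entries of $V$ and $\Phi$ are functions on $\Sigma$. The first formula below is a trace formula of the kind introduced by Lawson and Simons \cite{LS}.

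\begin{lemma}\label{l:trace}
$\displaystyle Q(V)=-8(d-1)|\Sigma|$ and $\displaystyle Q(\Phi)=-2\sum_\alpha\int_\Sigma|P\eta_\alpha|^2$.
\end{lemma}

\begin{proof}
Let $e$ run over an orthonormal basis of eigenvectors of $\hat A$, with eigenvalues $\kappa_e$. Put $\Pi=xx^*+\nu\nu^*$. The product rule and \eqref{e:lap} give
\begin{align}
LV&=-2H\Pi+4\sum_e\kappa_e\,ee^*,\notag\\
L\Phi&=(m-S+tH)\Pi+2\sum_e(\kappa_e^2-t\kappa_e-1)\,ee^* .\label{e:LPhi}
\end{align}
Since $x^*\nu=0$, we have $\tr(\Pi V)=\tr(\Pi\Phi)=0$. In the rest of the proof a dot denotes the Euclidean product. For tangent $e$,
\[
x^*e=\sum_\alpha(e\cdot\eta_\alpha)\,i_\alpha,\qquad\nu^*e=\sum_\alpha(e\cdot\xi_\alpha)\,i_\alpha .
\]
Therefore $\tr(V\,LV)=8\sum_\alpha\hat A\eta_\alpha\cdot\xi_\alpha=8(d-1)$, and
\[
\tr(\Phi\,L\Phi)=2\sum_\alpha\big(P\xi_\alpha\cdot\xi_\alpha-P\eta_\alpha\cdot\eta_\alpha-t\,P\eta_\alpha\cdot\xi_\alpha\big).
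\]
Now $P\xi_\alpha\cdot\xi_\alpha=P\eta_\alpha\cdot\hat A^2\eta_\alpha$ and $\xi_\alpha=\hat A\eta_\alpha$. So the bracket equals $|P\eta_\alpha|^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:moment}]
If $\mathbf B=0$, then $V$ has mean zero and $Q(V)<0$, against stability. Assume now that $\mathbf D=t\mathbf B$, so that $\Phi$ has mean zero.

\smallskip
{\bf Step 1} ({\it $P\eta_\alpha=0$ and $\tr P=0$}).
Stability and Lemma~\ref{l:trace} give $P\eta_\alpha=0$ for all $\alpha$, and $Q=0$ on every component of $\Phi$. As $Q$ is nonnegative on functions of mean zero, $L\Phi$ is a constant Hermitian matrix $C$.

Apply \eqref{e:LPhi} to $x$. The sum over $e$ contributes $-2\sum_\alpha(P\eta_\alpha)i_\alpha=0$, so
\[
Cx=(m-S+tH)\,x\qquad\text{at every point of }\hat\Sigma .
\]
A proper eigenspace of $C$ has real codimension at least two, and finitely many of them cannot contain a hypersurface of the sphere. Hence $C$ is scalar. Since $\tr\Phi=0$, we get $C=0$. Thus $\tr P=S-tH-m=0$.

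\smallskip
{\bf Step 2} ({\it $P=0$}).
The equation $P\eta_\alpha=0$ reads $\hat A\xi_\alpha=t\xi_\alpha+\eta_\alpha$. So the span of all $\eta_\alpha,\xi_\alpha$ is $\hat A$-invariant, and $P$ vanishes on it. Its orthogonal complement $W$ in the tangent space is $\hat A$-invariant, and is a $\K$-subspace.

We now derive the classical relation for Hopf hypersurfaces \cite{Mae} in our setting. Let $J$ be right multiplication by $i_1$, and let $\phi X$ be the tangential part of $JX$. Then $\nabla_X\eta_1=\phi X$ and $\nabla_X\xi_1=\phi\hat AX$. Differentiating $\hat A\xi_1=t\xi_1+\eta_1$ gives
\[
(\nabla_X\hat A)\xi_1=(t\phi\hat A+\phi-\hat A\phi\hat A)X .
\]
By the Codazzi equation the operator on the right is symmetric. The vanishing of its skew part says that
\[
GJG=cJ\quad\text{on }W,\qquad\text{where }G=(\hat A-\tfrac t2)|_W,\quad c=1+\tfrac{t^2}4 .
\]
So $G$ is invertible and is conjugate to $cG^{-1}$. Since $P|_W=G^2-c$,
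\[
\tr(G-cG^{-1})^2=2\tr G^2-2c\dim W=2\tr P=0 .
\]
The operator $G-cG^{-1}$ is symmetric, so it vanishes. Hence $P=0$.

\smallskip
{\bf Step 3} ({\it Conclusion}).
The hypersurface $\hat\Sigma$ has exactly two distinct principal curvatures, and they are constant. By Cartan's theorem \cite[Theorem~3.29]{CR} it covers a product of two round spheres lying in orthogonal subspaces. The connected group $S^{d-1}$ preserves this product, and therefore each of the two subspaces. So they are $\K$-subspaces, and $\Sigma$ covers a tube. For $\K=\C,\HH$ tubes are simply connected, and the covering is trivial.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{c:const}]
(i) The two conditions are equivalent by the Gauss equation, since $\K P^n$ is Einstein and $H$ is constant. Integrating $x\,\Delta\nu^*-\Delta x\,\nu^*$, using \eqref{e:lap} and taking Hermitian parts, we get
\[
\frac12\int_\Sigma(S-m)V=H\,\mathbf D .
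\]
If $S$ is constant, this says $(S-m)\mathbf B=H\mathbf D$. For $H\ne0$, Theorem~\ref{t:moment} applies.

For $H=0$ we get $S=m$, because $\mathbf B\ne0$. A closed minimal hypersurface of $S^{m+1}$ with $S\equiv m$ covers a product of two spheres \cite{CCK,La}. We conclude as in Step 3 above.

(ii) The matrices $\mathbf B$ and $\mathbf D$ commute with the group. By Schur's lemma each of them is a real scalar on each summand. The traceless matrices of this kind form a line, and $\mathbf B\ne0$. So Theorem~\ref{t:moment} applies.
\end{proof}

\end{document}
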